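\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}

\begin{document}

\title{Do the atoms of a cloud chamber choose the track?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sparenberg, Nour and Manço \cite{snm} conjectured that the direction of an $\alpha$-particle track is fixed by the positions of the atoms in the cloud chamber.
This conjecture is decided here in the high-energy regime of Mott's model.
The three-dimensional Schrödinger equation for a particle and arbitrarily many atoms is analysed without Born expansion, configuration average or collapse postulate.
For every configuration obeying two explicit homogeneity conditions, the excited atoms are proved to trace out one straight segment, distributed according to Born's rule for the incident wave.
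The error bound does not depend on the total number of atoms.
A random gas obeys the conditions with probability tending to one, in a regime where the number of collisions diverges.
Complete knowledge of the initial state of the gas then gives asymptotically no advantage over a blind guess in predicting the direction of the track.
\end{abstract}

\section{Introduction: the which-track question}

A radioactive nucleus emits a spherical wave, and a cloud chamber answers with a straight line.
Two questions arise: why a line, and why this line?
Mott \cite{mott} addressed the first by including two atoms in the wave function.
At second order in the interaction, he found that they are excited together only when aligned with the source.

Sparenberg, Nour and Manço \cite{snm} proposed that the same wave mechanics answers the second question, with the microscopic state of the gas acting as a hidden variable.
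From a Born expansion for one and two atoms, they inferred that many aligned atoms suppress the spherical wave, so that the best alignment in the gas selects the track.
Sparenberg and Gaspard \cite{sg} later traced this suppression to the non-unitarity of the Born approximation, but kept the conjecture open and explored it in one dimension with up to eight spins.
Recently, Lorent, Sparenberg and Gaspard \cite{lsg} found numerically that elastic point scatterers in two dimensions can indeed select a direction, in a regime related to Anderson localization.
They also noted that transport theory leads one to expect no such effect at short wavelengths.
Transport theory, however, starts from the average density, whereas the conjecture concerns individual configurations.

Existing rigorous results do not settle the matter.
Dell'Antonio, Figari and Teta \cite{dft} proved Mott's statement for two atoms at second order, and raised the question of going beyond that order.
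Recchia and Teta \cite{rt} treated a fixed number of non-aligned atoms in a regime where at most one is excited.
Arrays of spins were studied numerically in one dimension \cite{cfn}.
Tracks obeying Born's rule were derived in \cite{bbff,bff}, where the gas is replaced by repeated position measurements with state reduction.
Linear Boltzmann equations have been derived for random potentials \cite{ee}, in some cases for almost every realization \cite{butz}, but such potentials keep no record of the particle.

In the present work, we determine the distribution of the whole set of excited atoms for one frozen configuration of a macroscopic gas.
With the atomic radius as length unit, let $k$ be the wave number, $1/\lambda$ the gas density and $T$ the track length, so that $T/\lambda$ measures the number of collisions.
We prove that if $k\to\infty$ with
\begin{equation}\label{regime}
1\le\lambda\ll \frac{k}{\ln^3 k},\qquad \ln k\ll\frac{T}{\lambda}\ll k,
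\end{equation}
then, outside a set of configurations of probability at most $k^{-2}$, a spherical wave leaves one straight track \emph{whose direction is isotropic for that very configuration}.
Here $a\ll b$ means $a/b\to0$.
To our knowledge, this is also the first derivation of Mott tracks with a diverging number of excited atoms from the Schrödinger equation of particle and gas.

Three known ideas enter the proof.
They are the commuting position and momentum variables of Arthurs and Kelly \cite{ak} (see also \cite{tc}), the positive-commutator method for bounding dwell times \cite{morawetz,lavine}, and Glauber's straight-line description of a fast collision \cite{glauber}.
The new step is to apply them to functions of the excitation pattern which are insensitive to the atoms the particle is currently touching.
This gives estimates that are uniform in the number of atoms.

Below we first formulate the conjecture as a property of the final wave function.
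Next we derive the result for the many-atom chamber.
We then discuss its limits and the experiment suggested in \cite{snm}.

\section{Apparatus hidden variables and Born's rule}

Let $\Lambda$ denote the initial microscopic state of the chamber.
For given $\Lambda$, the Schrödinger equation produces a definite final state.
It splits into orthogonal branches labelled by the set $S$ of excited atoms, and we call $\mathbb{P}_\Lambda(S)$ their squared norms.
If wave mechanics alone selects the track, nearly all this weight must sit on tracks close to one direction $e(\Lambda)$.
Isotropy would appear only after averaging over $\Lambda$.
Since that average is isotropic by symmetry for isotropic atoms, only $\mathbb{P}_\Lambda$ itself can test the conjecture.

The same test applies to the Bell experiment discussed in \cite{snm}.
Let an ideal Stern--Gerlach magnet along $\hat a$ attach spatial packets $\psi_\pm$ to the spin states $|\pm\rangle_{\hat a}$.
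Let a chamber that does not couple to spin return a reading $r(S)=\pm1$.
At fixed $\Lambda$, the mean reading is the expectation of
$r_+|+\rangle\langle+|+r_-|-\rangle\langle-|$,
where $r_\pm$ is the mean reading for $\psi_\pm$.
If each packet is misread with weight at most $\kappa$, this operator differs from $|+\rangle\langle+|-|-\rangle\langle-|$ by at most $2\kappa$ in norm.
For a singlet pair and two such devices, oriented along $\hat a$ and $\hat b$, one thus has
\begin{equation}\label{bell}
\big|\av{r_1r_2}_{\Lambda_1\Lambda_2}+\hat a\cdot\hat b\big|\le4\kappa,
\qquad
\big|\av{r_i}_{\Lambda_1\Lambda_2}\big|\le2\kappa .
\end{equation}
For small $\kappa$, Bell's inequalities are violated at fixed $\Lambda_1,\Lambda_2$, while each reading stays undetermined.

Equation \eqref{bell} is a version of the standard linearity argument \cite{wigner,bg}.
It is conditional, since it assumes that the apparatus reliably registers each beam.
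A gas that reflected or redirected most beams, as envisaged in \cite{sg,lsg}, would escape it.
What has to be derived from the Hamiltonian is that a given gas registers the particle, and does so faithfully in every direction.

\section{A many-atom model of the cloud chamber}

We take $\hbar$, the interaction range and the nominal speed of the particle as units.
The mass of the particle then equals its nominal wave number $k\ge2$.
With $R$ and $P$ its position and momentum, and $N$ atoms fixed at $a_1,\dots,a_N\in\mathbb{R}^3$, the Hamiltonian reads
\begin{equation}\label{H}
H=\frac{P^2}{2k}+\sum_{j=1}^N\big[h_j+V_j(R-a_j)\big].
\end{equation}
Each atom has finitely many levels and an internal Hamiltonian $h$.
A projector $n$, commuting with $h$, singles out the levels called excited.
The coupling $V(x)$ is a smooth Hermitian matrix that vanishes for $|x|\ge1$; it need not be small.
The index $j$ indicates on which atom these matrices act.
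Constants denoted by $C$ may change from line to line, and depend only on $h$, $n$, $V$ and the fixed cut-off functions below.

The initial state is $\Psi(0)=\psi\otimes\Xi$, where $\psi$ is normalized and in the domain of $P^2$.
The gas state $\Xi$ is any unit vector with $n_j\Xi=0$ for all $j$; it may be entangled if there are several unexcited levels.
The hidden variable is $\Lambda=(a_1,\dots,a_N,\Xi)$.
The chamber is read at time $T$, and $S$ is identified with the set of positions of the excited atoms.

To state the hypotheses, consider a line $Z(t)$ travelled at constant velocity $u$, and let atom $j$ evolve under $h+V(Z(t)-a_j)$.
Let $p_j(Z)$ be its excitation probability after the passage, minimized over unexcited initial states.
Its integral over impact parameters is a cross section $\sigma(u)$, continuous for $u\neq0$.
We assume that the atoms can be excited, i.e.\ $\sigma(u)>0$ for $|u|=1$.
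There are then $c\in(0,\frac14]$ and $\sigma_0>0$ such that
\begin{equation}
\sigma(u)\ge\sigma_0\quad\text{on}\quad\cU=\{u:\ \big||u|-1\big|\le c\}.
\end{equation}
Two-level atoms with a non-zero, non-negative, radial, off-diagonal coupling are an example, since the first-order amplitude dominates on lines grazing its support.

For a time interval $I$, set $b_j=\min\{1,[2-\dist(a_j,Z(I))]_+\}$.
The configuration is required to be homogeneous on a scale $\ell$, in the following sense.
\begin{itemize}
\item[(H1)] At most $M$ atoms lie within distance $3$ of any segment of length $\ell$.
\item[(H2)] One has $\sum_jb_jp_j(Z)\ge\mu$ whenever $u\in\cU$, $I$ has duration $\ell$, and $Z(I)$ lies in the ball of radius $3T$ around the source, located at the origin.
\end{itemize}
Both conditions will be checked for a random gas.
During the derivation we assume $M\ge1$, $8\le\ell\le T$ and $M\ell\le c_0k$, with a small constant $c_0\le1$ fixed below.

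\step{Commuting position and velocity}
Let us add a fictitious system with position $Y$, momentum $K$ and no dynamics.
Its state is $\varphi(y)=w^{-3/2}\varphi_1(y/w)$, where $\varphi_1$ is a fixed smooth normalized function supported in the unit ball, and $\ell/k\le w\le1$.
The total state $\Phi(t)=\Psi(t)\otimes\varphi$ gives the same physical predictions as $\Psi(t)$.
At all times, it is supported in $|Y|\le w$ and satisfies $\|K\Phi\|\le C/w$.
The operators
\begin{equation}
z=R-Y,\qquad u=(P+K)/k
\end{equation}
commute with each other and with the $n_j$.
Hence $(z,u,S)$ has a joint probability distribution at each time $t$, and we write $\av{\cdot}_t$ for expectations in $\Phi(t)$.
At $t=0$, the distribution of $(z,u)$ is the Husimi distribution of $\psi$ with window $\varphi$, which does not depend on $\Lambda$.
Explicitly, the joint wave function is
\begin{equation}
F(z,u)=\Big(\frac{k}{2\pi}\Big)^{3/2}\int dx\,e^{-iku\cdot x}\varphi(x-z)\Psi(x).
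\end{equation}
In this representation $K=i\nabla_z$, the operator $e^{i\xi\cdot R}$ maps $F(z,u)$ to $F(z,u-\xi/k)$, and
$P^2/2k=ku^2/2-iu\cdot\nabla_z+K^2/2k$.

Let $G(t,z,u)$ be a bounded Lipschitz function, vanishing for $|u|>2$, whose values are Hermitian operators on the gas.
With $\dot G=(\partial_t+u\cdot\nabla_z)G$, the Schrödinger equation gives the exact identity
\begin{equation}\label{exact}
\frac{d}{dt}\av{G}=\av{\dot G}-\frac1k\operatorname{Re}\av{K\Phi|(\nabla_zG)\Phi}
+\sum_j\big\langle i[h_j+V_j(R-a_j),G]\big\rangle .
\end{equation}
For smooth $G$ this is a direct commutator calculation.
Its time-integrated form extends to Lipschitz $G$ by mollification.
To each $(t,z,u)$ we attach the line
\begin{equation}
Z(t')=z+(t'-t)u .
\end{equation}
The dot is the derivative with respect to $t$ at fixed line $Z$.

Let $1_j$ be the indicator function of $|z-a_j|\le2$.
We call a real function $G(t,z,u,S)$ \emph{blind} if, wherever $1_j=1$, it does not depend on whether atom $j$ is excited.
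We also fix a smooth function $W_0$ with values in $[0,1]$, equal to $1$ for $|x|\le2$ and to $0$ for $|x|\ge3$, and define
\begin{equation}
W(z)=\sum_jW_0(z-a_j),\qquad \chi(u)=\frac{1}{1+\ell\dist(u,\cU)} .
\end{equation}
By (H1), $\sum_j1_j\le W\le M$.
Let $[G]$ be the smallest number such that, for all $z,S,u,u'$,
\begin{equation}\label{seminorm}
|G(u)-G(u')|\le[G]\,|u-u'|\max\{\chi(u),\chi(u')\}.
\end{equation}
If $G$ vanishes outside $\cU$, then $[G]$ is at most the Lipschitz constant $\Lip_uG$.

Consider the $j$th commutator in \eqref{exact} for a blind $G$.
The term $h_j$ commutes with $G$.
Since $|Y|\le1$ on the support of $\Phi$, one has $V_j(R-a_j)\Phi=1_jV_j(R-a_j)\Phi$.
Where $1_j=1$, $G$ commutes with all matrices acting on atom $j$.
Writing $V(x)=\int d\xi\,\hat V(\xi)e^{i\xi\cdot x}$ and $u'=u-\xi/k$, the term therefore equals
\begin{equation}
i\int d\xi\,e^{-i\xi\cdot a_j}\int dz\,du\;1_j\,
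F(z,u)^\dagger\,\hat V_j(\xi)\,\big(G(u')-G(u)\big)\,F(z,u').
\end{equation}
As $\ell\le k$, the numbers $\chi(u)$ and $\chi(u')$ differ by a factor of at most $1+|\xi|$.
The maximum in \eqref{seminorm} is thus at most $\sqrt{(1+|\xi|)\chi(u)\chi(u')}$.
By the Cauchy--Schwarz inequality, the term is bounded by
\[
\frac{[G]}{k}\,\av{1_j\chi}\int d\xi\,|\xi|\sqrt{1+|\xi|}\;\|\hat V(\xi)\| ,
\]
where the integral is finite because $V$ is smooth.
Summing over $j$, we obtain for every blind function
\begin{equation}\label{basic}
\Big|\frac{d}{dt}\av{G}-\av{\dot G}\Big|\le\frac{C}{kw}\Lip_zG+\frac{C}{k}\,[G]\,\av{W\chi}.
\end{equation}

\step{Time spent inside the atoms}
The last factor in \eqref{basic} could be large if multiple scattering concentrated the wave on the atoms.
To exclude this, we apply \eqref{basic} to $A\chi$, where
\begin{equation}
A(z,u)=\zeta(u)\int_0^\ell d\tau\,(1-\tau/\ell)\,W(z+\tau u).
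\end{equation}
The smooth cut-off $\zeta\in[0,1]$ equals $1$ for $\frac12\le|u|\le\frac32$ and vanishes outside $\frac14\le|u|\le2$.
The function $A\chi$ is blind, since it does not depend on $S$.

By (H1), at most $2M$ atoms contribute to the integral, each during a time of at most $24$.
Hence $0\le A\le CM$, $\Lip_zA\le CM$ and $\Lip_uA\le CM\ell$.
Together with $|\chi(u)-\chi(u')|\le\ell|u-u'|\chi(u)\chi(u')$, this gives $[A\chi]\le CM\ell$.
An integration by parts yields
\begin{equation}
u\cdot\nabla_z(A\chi)=\zeta\chi\Big(-W(z)+\frac1\ell\int_0^\ell d\tau\,W(z+\tau u)\Big)\le-W\chi+\frac{CM}{\ell},
\end{equation}
because $\chi\le4/\ell$ wherever $\zeta\ne1$.
Since $kw\ge\ell$, inequality \eqref{basic} becomes
\[
\frac{d}{dt}\av{A\chi}\le-\Big(1-\frac{CM\ell}{k}\Big)\av{W\chi}+\frac{CM}{\ell}.
\]
We choose $c_0$ so that the bracket is at least $\frac12$.
Integration then gives, for any initial state and any $t_1\le t_2$,
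\begin{equation}\label{dwell}
\int_{t_1}^{t_2}dt\,\av{W\chi}_t\le CM\Big(1+\frac{t_2-t_1}{\ell}\Big).
\end{equation}

\step{All excited atoms lie near one line}
Let $\omega(u)\in[0,1]$ be smooth, supported in $\cU$, and equal to $1$ for $\big||u|-1\big|\le c/2$.
Let $\delta$ be the probability, at $t=0$, that $|z|>T/2$ or $\big||u|-1\big|>c/2$, and set
\begin{equation}
\varepsilon=\frac{MT}{\ell k}+\frac1{kw}+\delta .
\end{equation}
Suppose that $G$ takes values in $[0,1]$, is blind for $u\in\cU$, and satisfies $\Lip_uG\le C$ and $\Lip_zG\le C/T$.
Applying \eqref{basic} and \eqref{dwell} to $\omega^2G$, we get for $0\le t\le T$
\begin{equation}\label{tame}
\Big|\av{\omega^2G}_t-\av{\omega^2G}_0-\int_0^tdt'\,\av{\omega^2\dot G}_{t'}\Big|\le C\varepsilon .
\end{equation}
The choice $G=1$ gives $\av{1-\omega^2}_t\le C\varepsilon$.
The cut-off can thus be removed from bounded observables at a cost $C\varepsilon$.
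We use \eqref{tame} for three further functions.

First, let $g$ be any 1-Lipschitz function with values in $[0,1]$, and take $G=g(Z(0)/T,u)$.
Then $\dot G=0$, so that
\begin{equation}\label{born}
\big|\av{g(Z(0)/T,u)}_t-\av{g(z/T,u)}_0\big|\le C\varepsilon .
\end{equation}
The distribution of the line is therefore almost conserved.
Taking $g(x,u)=\min\{1,[|x|-\frac12]_+\}$ shows in particular that $|Z(0)|>T$ has probability at most $C\varepsilon$ at each time.

Second, let $L=Z([0,T])$ and
\begin{equation}
D=\min\Big\{1,\ \frac1T\max_{j\in S}\big[\dist(a_j,L)-2\big]_+\Big\},
\end{equation}
where an empty maximum is zero.
An atom with $1_j=1$ contributes zero, because $z\in L$.
Hence $D$ is blind.
Moreover $\dot D=0$ and $\av{D}_0=0$, which gives
\begin{equation}\label{straight}
\av{D}_T\le C\varepsilon .
\end{equation}
This is Mott's alignment property, to all orders and for all excited atoms at once.

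Third, consider
\begin{equation}
B=\frac1T\max_{j\in S}\ \max_{t\le t'\le T}\Big[\frac{t'-t}{2}-|a_j-Z(t')|-2\Big]_+ ,
\end{equation}
which is positive when an excited atom lies ahead of the particle.
If $1_j=1$ and $u\in\cU$, then $|a_j-Z(t')|\ge(t'-t)/2-2$, so $B$ is blind for $u\in\cU$.
One has $\av{B}_0=0$ and $\dot B\le-1_{B>0}/(2T)$ almost everywhere.
As $B\ge0$, inequality \eqref{tame} implies
\begin{equation}\label{ahead}
\frac1T\int_0^Tdt\,\av{1_{B>0}}_t\le C\varepsilon .
\end{equation}

\step{Atoms are excited all along the line}
So far only (H1) has been used, and $S$ could be empty.
We now use (H2), choose $w=\sqrt{\ell/k}$, and assume $\ell\ge\ln k$ and $12\le T/\ell\le k$.
Fix $t_0\in[0,T-12\ell]$ and set $t_1=t_0+12\ell$.
The weights $b_j$ below refer to the interval $I=[t_0+\ell,t_0+2\ell]$.

Let $U_j(t)$ be the propagator of $h_j+V_j(Z(t')-a_j)$ from $t'=t$ to $t'=t_1$.
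For $t_0\le t\le t_1$ and $u\in\cU$, define the operator
\begin{equation}
Q(t,z,u)=\prod_j\big[1-b_j\,U_j(t)^\dagger n_jU_j(t)\big],\qquad 0\le Q\le1 .
\end{equation}
By construction, $\dot Q+i\sum_j[h_j+V_j(z-a_j),Q]=0$.
At most $2M$ factors differ from $1$.
Each has a Lipschitz constant in $z$ of at most $C$, since Duhamel's formula gives $\|\nabla_zU_j\|\le\int dt'\,\|\nabla V(Z(t')-a_j)\|\le C$.
Identity \eqref{exact} thus yields
\begin{equation}\label{dQ}
\Big|\frac{d}{dt}\av{\omega^2Q}\Big|\le\frac{CM}{kw}+2\sum_j\big|\av{\Delta_j\Phi|\omega^2Q\Phi}\big|,
\qquad \Delta_j=V_j(z+\pi(Y)-a_j)-V_j(z-a_j).
\end{equation}
Here $\pi$ is the nearest-point projection onto the ball $|Y|\le w$, so that $z+\pi(Y)=R$ on the support of $\Phi$.

One has $\Delta_j=1_j\Delta_j$, $\|\Delta_j\|\le Cw$ and $\Lip_Y\Delta_j\le C$.
The operator $e^{i\xi\cdot u}$ translates $Y$ by $\xi/k$ at fixed $z$.
A Fourier expansion of $\omega$ therefore gives $\|[\omega,\Delta_j]\|\le C/k$, and
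\[
\big|\av{\Delta_j\Phi|\omega^2Q\Phi}\big|\le\|\omega\Delta_j\Phi\|\,\|1_j\omega\Phi\|
\le Cw\av{1_j\omega^2}+\frac Ck\av{1_j}.
\]
The sum in \eqref{dQ} is at most $Cw\av{W\chi}+CM/k$.
Integrating over $[t_0,t_1]$, with \eqref{dwell} and $w^2=\ell/k$, we find
\begin{equation}\label{Qchange}
\av{\omega^2Q}_{t_1}\le\av{\omega^2Q}_{t_0}+CMw .
\end{equation}

To estimate the right-hand side, fix $(z,u)$ at time $t_0$ with $u\in\cU$ and $|Z(0)|\le T$.
Condition (H2) then applies to $Z(I)$.
Let $\Pi$ project onto the states in which no atom with $b_j>0$ is excited.
The line meets such atoms only at times within $4$ of $I$, hence entirely inside $[t_0,t_1]$.
Consequently
\[
\Pi Q\Pi\le\prod_j(1-b_jp_j)\le e^{-\mu}.
\]
If one of these atoms is excited, then $TB>\ell/2-4\ge0$, so that $1-\Pi\le1_{B>0}$.
Since $Q\le2\Pi Q\Pi+2(1-\Pi)$, and $|Z(0)|>T$ has probability at most $C\varepsilon$, we obtain
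\begin{equation}\label{Qstart}
\av{\omega^2Q}_{t_0}\le2e^{-\mu}+2\av{1_{B>0}}_{t_0}+C\varepsilon .
\end{equation}

The dynamics being reversible, we must still show that this record survives until time $T$.
For $t\ge t_1$, let
\begin{equation}
\Gamma=\min\Big\{1,\ \frac{8}{t-t_0}\big[\dist(Z(t_0),S)-3\ell\big]_+\Big\},
\end{equation}
with $\Gamma=1$ if $S$ is empty.
If $1_j=1$ and $u\in\cU$, then
\[
|a_j-Z(t_0)|\ge\frac{t-t_0}{2}-2\ge3\ell+\frac{t-t_0}{8},
\]
so $\Gamma$ is blind for $u\in\cU$.
Furthermore $\dot\Gamma\le0$, $\Lip_u\Gamma\le8$ and $\Lip_z\Gamma\le8/(t-t_0)$.
Inequalities \eqref{basic} and \eqref{dwell} give
\begin{equation}\label{persist}
\av{\omega^2\Gamma}_T\le\av{\omega^2\Gamma}_{t_1}+C\varepsilon+\frac{C\ln(T/\ell)}{kw}.
\end{equation}
The last term is at most $Cw$, because $1/(kw)=w/\ell$ and $\ln(T/\ell)\le\ell$.

At time $t_1$ one has $Q=\prod_j(1-b_jn_j)$.
If an atom with $b_j>0$ is excited, it lies within $3\ell$ of $Z(t_0)$ and $\Gamma=0$; otherwise $Q=1$.
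Hence $\omega^2\Gamma\le\omega^2Q$ at $t_1$, which links \eqref{persist} to \eqref{Qchange} and \eqref{Qstart}.
At time $T$, the gap $\gamma(t_0)=\min\{1,\dist(Z(t_0),S)/T\}$ satisfies $\gamma(t_0)\le\Gamma+3\ell/T$.
We average over $t_0$, use \eqref{ahead}, and bound $\gamma$ by $1$ for $t_0>T-12\ell$.
This leads to
\begin{equation}\label{eta}
\frac1T\int_0^Tdt_0\,\av{\gamma(t_0)}_T\le C\eta,
\qquad
\eta=\frac{MT}{\ell k}+M\sqrt{\frac\ell k}+\frac\ell T+e^{-\mu}+\delta .
\end{equation}

\step{The distribution of the track}
For compact sets, let $d=\min\{1,d_H/T\}$, where $d_H$ is the Hausdorff distance.
The empty set is at distance $1$ from all others.
A small value of $d(S,L)$ means both that every excited atom is near the segment $L$ and that every point of $L$ is near an excited atom.
By definition, $d(S,L)\le D+2/T+\max\gamma$.

For $u\in\cU$, the gap $\gamma\le1$ is a 2-Lipschitz function of $t_0/T\in[0,1]$.
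Its average is therefore at least $(\max\gamma)^2/4$.
Equations \eqref{straight} and \eqref{eta}, with Jensen's inequality and $\varepsilon\le\eta$, give
\begin{equation}\label{haus}
\av{d(S,L)}_T\le C\sqrt\eta .
\end{equation}
Now let $f$ be any function of compact sets that is 1-Lipschitz for $d$.
Up to an additive constant, $f$ takes values in $[0,1]$.
Moreover $f(L)$ is a 2-Lipschitz function of $(Z(0)/T,u)$, so \eqref{born} applies to $f(L)/2$.
Combining it with \eqref{haus}, we arrive at
\begin{equation}\label{main}
\boxed{\ \Big|\sum_S\mathbb{P}_\Lambda(S)\,f(S)-\big\langle f\big(\{z+tu:\,0\le t\le T\}\big)\big\rangle_0\Big|\le C\sqrt\eta\ }
\end{equation}
This is the main result of the paper.
\emph{It holds for every $N$, every incident wave $\psi$ and every $\Lambda$ obeying (H1) and (H2) with $M\ge1$ and $\ell\ge\max\{8,\ln k\}$.}
The other assumptions made on the way follow from $\eta\le\min\{\sqrt{c_0},\frac1{12}\}$, and for larger $\eta$ the bound is trivial.
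The second term in \eqref{main} is computed from the incident wave alone.
All admissible microscopic states of the chamber thus perform, within this error, the same measurement.

\step{A random gas is admissible}
Let the atoms form a Poisson process of density $1/\lambda$ in the ball of radius $4T$, in regime \eqref{regime}.
We take $\ell=C_1\lambda\ln k$ with a large constant $C_1$, and $\mu=\ln k$.
For large $k$, one has $2\ell\le T\le k^2$.

For (H1), move the ends of any segment passing within distance $3$ of the gas to the nearest points of $\mathbb{Z}^3$.
Its 3-neighbourhood lies in the 4-neighbourhood of the new segment, and there are at most $CT^6\le Ck^{12}$ new segments.
The number of atoms in each such neighbourhood is a Poisson variable with mean at most $C_2\ell/\lambda$, for an absolute constant $C_2$.
By the exponential Markov inequality, it exceeds $M=(2C_2+1)\ell/\lambda$ with probability at most $e^{-\ell/\lambda}$.
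Hence (H1) holds with $M=O(\ln k)$, except with probability $Ck^{12-C_1}$.

For (H2), let $X=\sum_jb_jp_j$ for a given segment.
The weight $b$ equals $1$ on the cylinder of unit radius around the segment, so that $\int da\,bp\ge\frac34\sigma_0\ell$.
Since $1-e^{-x}\ge x/2$ on $[0,1]$, the average over configurations satisfies
\begin{equation}
\mathbb{E}\,e^{-X}=\exp\Big[-\frac1\lambda\int da\,(1-e^{-bp})\Big]\le k^{-3\sigma_0C_1/8}.
\end{equation}
Thus $X<\mu+1$ has probability at most $e\,k^{1-3\sigma_0C_1/8}$.
When (H1) holds, Duhamel's formula shows that $X$ is Lipschitz in the starting point and the velocity, with constant $CM\ell$.
This constant is at most $k$ for large $k$.
It therefore suffices to have $X\ge\mu+1$ on a $1/k$-dense set of these six parameters, which needs at most $C(Tk)^3k^3\le Ck^{12}$ points.

For $C_1$ and $k$ large enough, both conditions hence hold with probability at least $1-k^{-2}$.
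For each of these configurations and every $\Xi$, equation \eqref{main} holds with
\begin{equation}\label{rate}
\eta\le C\Big(\frac{T}{\lambda k}+\sqrt{\frac{\lambda\ln^3k}{k}}+\frac{\lambda\ln k}{T}\Big)+\delta .
\end{equation}
The bracket tends to zero in regime \eqref{regime}, for instance for $\lambda=k^\alpha$ and $T/\lambda=k^\beta$ with $0\le\alpha<1$ and $0<\beta<1$.

\step{The spherical wave}
Let us finally take $\psi=e^{ik|R|}\psi_1(|R|)/|R|$, with a fixed smooth envelope $\psi_1$ compactly supported in $(0,\infty)$.
Then $\|(P^2/k^2-1)\psi\|\le C/k$, the direction of $P$ is isotropic, and $\|K\varphi\|/k\to0$.
At $t=0$, the variable $z/T$ therefore tends to $0$, and $u$ tends in distribution to a uniform unit vector.
In particular $\delta\to0$.
By \eqref{main}, the set $S/T$ converges in distribution to a unit segment that starts at the source and has a uniformly distributed direction.
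The convergence is uniform over admissible $\Lambda$.
It implies that the number of excited atoms diverges in probability, since a bounded number of points cannot approximate a segment.

Let $e(S)$ be the direction of the outermost excited atom, with any convention for ties and for empty $S$.
This reading is continuous at the limiting segments, so it also becomes uniformly distributed.
Weak convergence to the uniform distribution on the sphere is uniform over spherical caps.
For \emph{any} prediction $e(\Lambda)$ based on the microscopic state of the gas and any angle $\vartheta\in[0,\pi]$, one thus has
\begin{equation}\label{guess}
\mathbb{P}_\Lambda\big[\,e(S)\cdot e(\Lambda)\ge\cos\vartheta\,\big]\longrightarrow\frac{1-\cos\vartheta}{2},
\end{equation}
uniformly over admissible $\Lambda$.
The conjecture of \cite{snm} requires this limit to be $1$ for every $\vartheta>0$.
It is instead the success rate of a blind guess.

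The same argument applies to Stern--Gerlach packets $\psi_\pm$, localized near the origin, whose velocities tend to two distinct unit vectors.
Reading off which of the two is closer to $e(S)$ gives $\kappa\to0$.
The hypothesis behind \eqref{bell} is thereby proved for these chambers.

\section{Theoretical limitations and experimental tests}

The derivation removes the three approximations flagged in \cite{snm}: it uses no Born series, allows any finite number of levels, and is time dependent.
The model remains idealized.
Its atoms are fixed and its interaction is smooth and of short range, which leaves out recoil, the ionization continuum and large-angle Rutherford scattering.
Droplet formation is not described, and source and gas are initially uncorrelated.

The result is also asymptotic.
For a 5-MeV $\alpha$ particle in air and an interaction range of 2~\AA, one has $k\approx2\times10^5$ and $\lambda\approx5\times10^3$, while a 1-cm track gives $T/\lambda\approx10^4$.
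The corresponding exponents $\alpha\approx0.7$ and $\beta\approx0.75$ lie inside the allowed window.
However, the constants have not been evaluated and the logarithms in \eqref{rate} are not negligible at this value of $k$.
No numerical error bar for a real chamber is claimed.

The upper limit $T\ll\lambda k$ has a simple heuristic meaning.
Each inelastic collision costs an energy of order one out of a total $k/2$, so $\lambda k$ is the order of the stopping range.
Our result covers the initial part of the track, which is enough to define its direction, and says nothing about the slowing down.
It does not cover gases more dilute than \eqref{regime}, and it does not exclude a dependence on $\Lambda$ at scales much smaller than $T$.
Nor does it conflict with \cite{lsg}, where directionality is strongest for a wavelength comparable to the mean free path.

The experiment suggested in \cite{snm} looks for a drop in the flux reaching a far detector when matter is placed near the source in another direction.
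Such a set-up violates (H2), but \eqref{born} requires only (H1).
Let us take $w=1$ and apply \eqref{born} both to the set-up and to empty space.
At time $T$ one has $z/T=Z(0)/T+u$ and $|R-z|\le1$.
For any 1-Lipschitz detector profile $g$ with values in $[0,1]$, it follows that
\begin{equation}\label{far}
\big|\av{g(R/T)}_T^{\mathrm{with}}-\av{g(R/T)}_T^{\mathrm{without}}\big|
\le C\Big(\frac{MT}{\ell k}+\frac1T+\delta\Big).
\end{equation}
This holds for every arrangement obeying (H1) with $M\ge1$, $8\le\ell\le T$ and $M\ell\le c_0k$, including rows of atoms deliberately aligned with the source.
The model thus predicts a null result whenever the right-hand side is small.
A near detector thick enough to stop the particle lies outside this estimate.

\section{Conclusions: determined or not?}

In regime \eqref{regime}, the Schrödinger equation answers the first of our two questions.
For all but a vanishing fraction of gas configurations, the final state is concentrated on branches that each contain one long, straight track.
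On the second question, it rules out the answer proposed in \cite{snm}.
Every direction remains present with its Born weight, even when the positions and the internal state of the atoms are exactly specified.
By \eqref{bell}, choosing among admissible microscopic states cannot steer a spin reading either, so the faster-than-light scheme built on such steering has no support in this model.

Why a single branch is observed is not explained here.
Deterministic theories that add variables to the quantum state or modify its dynamics are untouched by our result.
Within wave mechanics, a natural next step is to follow the track over the whole stopping range, where the energy loss should emerge from the same Hamiltonian.

\end{document}
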